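# The IPDSAW near its collapse point: a sharp rate in the shape theorem and the full crossover of limit shapes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carmona and Pétrélis proved that the rescaled interacting partially directed self-avoiding walk (IPDSAW) converges in law, at $\beta=\beta_c$, to a random set. We show that the Wasserstein–Hausdorff distance to this limit is $L^{-1/3}$ up to logarithmic factors, with a lower bound of order $L^{-1/3}$. We also determine the limit shapes along all sequences $\beta_L\to\beta_c$. They form an explicit one-parameter family of random sets in a window of width $L^{-2/3}$. Outside the window they are a parabolic lens on the collapsed side and a Brownian graph on the extended side.

## 1. Introduction

### 1.1 The model

A configuration is a self-avoiding path in $\mathbb Z^2$ that starts at the origin, steps up, down or right, and ends with a right step. Let $L$ be its number of sites. (The literature counts steps, which shifts $L$ by one.) Each pair of adjacent, non-consecutive sites contributes a factor $e^\beta$ to its weight. The total weight is $Z_{L,\beta}$.

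Let $S$ be the union of the unit squares centred at the sites of a configuration sampled from the normalised weights. For a planar set $S$ write
$$S[u,v]=\{(x/u,y/v):(x,y)\in S\}.$$
Throughout, $\beta\in[1,2]$, and
$$\sigma^2=\frac1{2\sinh^2(\beta/4)},\qquad \delta=\beta-\log\coth(\beta/4),\qquad w=(L/\sigma)^{2/3},\qquad \lambda=\delta w .$$
The critical point $\beta_c\approx1.22$ is the zero of $\delta$. Since $\delta'(\beta)>0$, the parameter $\lambda$ is comparable to $(\beta-\beta_c)L^{2/3}$.

### 1.2 Previous results

The known shape theorems concern fixed $\beta$; see the review [CNPT].

- For $\beta>\beta_c$, $S[\sqrt L,\sqrt L]$ converges to a Wulff shape (Carmona, Nguyen and Pétrélis [CNP]).
- For $\beta<\beta_c$, $S[L,\sqrt L]$ converges to a Brownian graph (Carmona and Pétrélis [CP1]).
- For $\beta=\beta_c$, $S[L^{2/3},L^{1/3}]$ converges to a random set built from two Brownian motions (Carmona and Pétrélis [CP2], using [CP3]). No rate is given. The leading asymptotics of $Z_{L,\beta_c}$ are in [CP1].

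Later work gives sharp partition function asymptotics and surface transitions at fixed $\beta>\beta_c$ [LP1, LP2, APP]. Near $\beta_c$, the free energy [CNP] and the tricritical scaling of the generating function [OP] have been analysed. I know of no earlier rate in the shape theorem, and of no shape theorem with $\beta$ depending on $L$.

### 1.3 New results

For a path $f=(f_1,f_2)$ on an interval, let $\mathcal R(f)$ be the closure of
$$\{(x,y):|y-f_2(x)|\le |f_1(x)|/2\}.$$
Let $\mathsf b$ be a standard Brownian bridge on $[0,1]$, and let $\mathsf d$ be an independent Brownian motion of variance $1/4$. Put
$$\tau=\Big(\int_0^1|\mathsf b|\Big)^{-2/3},\qquad \mathcal S=\mathcal R(\mathsf b,\mathsf d)[\tau^{-1},\tau^{-1/2}],\qquad \Phi(\lambda)=\frac{2}{3\sqrt{2\pi}}E[\sqrt\tau\,e^{-\lambda\tau}].$$
The set $\mathcal S$ has area one. Let $\mathbb Q_\lambda$ be its law after biasing by $\sqrt\tau e^{-\lambda\tau}$. This is well defined for all real $\lambda$, by (10) below.

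Let $W_1$ be the Wasserstein distance associated with the Hausdorff metric $d_H$. It is the least expected Hausdorff distance over couplings, or equivalently the largest difference between expectations of a 1-Lipschitz function.

**Theorem 1 (rate of convergence).** There is an absolute constant $C$ with the following property. Set
$$\varepsilon_L=L^{-1/3}(\log L)^C\exp\big(C\max(-\lambda,0)(\log L)^{1/3}\big).$$
For each $R$ there are $c_R>0$ and $L_R$ such that, whenever $L\ge L_R$ and $|\lambda|\le R$,
$$c_RL^{-1/3}\le W_1\big(\mathrm{Law}(S[w,L/w]),\mathbb Q_\lambda\big)\le\varepsilon_L,\qquad \big|\sigma^2w\,e^{-\beta L}Z_{L,\beta}-\Phi(\lambda)\big|\le\varepsilon_L .$$

So the distance is $L^{-1/3+o(1)}$ throughout the window. At $\lambda=0$ we obtain the main theorem of [CP2], with a rate that is optimal up to logarithms and a description of the limit that needs no singular conditioning. (The factor $1/4$ in the variance of the centre line is forced by (2) below. It is omitted in the arXiv statement of [CP2].)

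**Theorem 2 (crossover).** Let $\beta=\beta_L\to\beta_c$. The following convergences hold in law for $d_H$.

(a) If $\lambda\to\lambda_\infty\in\mathbb R$, then $S[w,L/w]$ converges to $\mathbb Q_{\lambda_\infty}$.

(b) If $\lambda\to+\infty$, put $n_+=w(18/\lambda)^{1/4}$. Then
$$S[n_+,L/n_+]\longrightarrow\{(x,y):0\le x\le1,\ |y|\le3x(1-x)\}.$$

(c) If $\lambda\to-\infty$, put $n_-=\frac32\nu^{-3/2}w|\lambda|^{1/2}$, where $\nu=2^{-1/3}|a_1'|$ and $a_1'$ is the first zero of $\mathrm{Ai}'$. Then
$$S[n_-,\sigma\sqrt{n_-}]\longrightarrow\{(x,\mathsf d_x):0\le x\le1\}.$$

No condition is imposed on how fast $\lambda$ diverges. Every sequence $\beta_L\to\beta_c$ has a subsequence in one of these cases. For $0<\kappa<2/3$, the scales interpolate between the known ones:

| $\beta-\beta_c$ | width | height |
|---|---|---|
| $+L^{-\kappa}$ | $L^{1/2+\kappa/4}$ | $L^{1/2-\kappa/4}$ |
| $O(L^{-2/3})$ | $L^{2/3}$ | $L^{1/3}$ |
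| $-L^{-\kappa}$ | $L^{1-\kappa/2}$ | $L^{1/2-\kappa/4}$ |

The proofs do not use [CP2, CP3]. The main new step is Proposition 6, a multiscale coupling in which a small adapted drift corrects the area error made at the previous scale.

## 2. Preliminaries

Constants $c,C$ may change from line to line and are uniform in $\beta\in[1,2]$.

### 2.1 The random walk representation

This representation is due to Nguyen and Pétrélis [NP]. A configuration with $n$ columns is given by its signed vertical stretches $l_1,\dots,l_n$, with $l_n=0$. With $l_0=0$, its number of self-touchings is
$$\tfrac12\sum_{i=1}^n\big(|l_{i-1}|+|l_i|-|l_{i-1}+l_i|\big).$$
Set $V_i=(-1)^{i-1}l_i$, $U_i=V_i-V_{i-1}$ and $K_n=\sum_{i=1}^n(1+|V_i|)$.

Let $P_x$ be the law of the walk started at $x$ with i.i.d. increments $P(U=j)=e^{-\beta|j|/2}/\coth(\beta/4)$, and write $P=P_0$. The increments have variance $\sigma^2$. Configurations with $n$ columns correspond to paths in $\mathcal V_n=\{V_n=0,\ K_n=L\}$, and
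$$\text{weight}=e^{\beta L-\delta n}P(\text{path}).\tag{1}$$
The centre of column $i$ is at height
$$M_i=\tfrac12\sum_{j\le i}(-1)^{j-1}U_j.\tag{2}$$

Write $X_t=(V_{\lceil t\rceil},M_{\lceil t\rceil})$. Then $K_n=n+\int_0^n|V|$ and $d_H(S,\mathcal R(X))\le1$. We use the path norm $\|f\|=\sup|f_1|+\sup|f_2|$, for which $\mathcal R$ is 1-Lipschitz.

Let $Y=(B,D)$ be a pair of independent Brownian motions of variances $\sigma^2$ and $\sigma^2/4$, and put $A_t=\int_0^t|B|$. Let $g_m(y)=P(V_m=y)$, and let $\gamma_m$ be the density of $B_m$.

### 2.2 Classical estimates

We use Sakhanenko's form of the Komlós–Major–Tusnády theorem (see [Z, Theorem 1]). Let $\xi_i$ be independent and centred, with $aE|\xi_i|^3e^{a|\xi_i|}\le E\xi_i^2$ for some $a>0$. They can be coupled with independent centred Gaussians $\eta_i$ of the same variances so that, for an absolute constant $c$,
$$E\exp\Big(ca\max_j\Big|\sum_{i\le j}(\xi_i-\eta_i)\Big|\Big)\le1+a\Big(\sum_iE\xi_i^2\Big)^{1/2}.$$

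Apply this separately to the odd and the even $U_i$. Their partial sums are approximated by independent Brownian motions $W^o,W^e$ of variance $\sigma^2/2$. Taking $B=W^o+W^e$ and $D=(W^o-W^e)/2$ gives, for each $m\ge2$, a coupling with
$$P(\|X-Y\|_{[0,m]}>C\log m+t)\le Ce^{-ct}.\tag{3}$$

The exponential maximal inequality and Fourier inversion of $Ee^{i\xi U}=(1+\sigma^2(1-\cos\xi))^{-1}$ give the usual bounds
$$P(\|X\|_{[0,m]}>t)\le Ce^{-c\min(t^2/m,\,t)},\qquad |g_m(y)-\gamma_m(y)|\le C/m.\tag{4}$$

### 2.3 A dyadic decomposition

For large $n$ put $\Lambda=\log n$. Write $a\lesssim b$ for $a\le C\Lambda^Cb$, and call a quantity *negligible* if it is $O(e^{-c\Lambda^2})$.

A *test functional* is a 1-Lipschitz function $F$ of bounded measurable paths $[0,n]\to\mathbb R^2$, with $|F(0)|\le\Lambda\sqrt n$. Complex functionals are split into real and imaginary parts. By Cauchy–Schwarz, events of negligible probability contribute negligibly to the expectations below.

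Let $m_j=\lceil n2^{-j}\rceil$ and $t_j=n-m_j$. Let $J$ be the last index with $m_J\ge\Lambda^{20}$. Set $G_0=F(0)$. For $1\le j\le J$, let $G_j(f)$ be
$$F(f(\cdot\wedge t_j))-F(f(\cdot\wedge t_{j-1})),$$
truncated at $\pm\Lambda^2\sqrt{m_j}$. Each $G_j$ is 2-Lipschitz, depends only on the path up to time $t_j$, and satisfies $|G_j|\lesssim\sqrt{m_j}$.

Suppose that $f(0)=0$ and $\|f-f(t_j)\|_{[t_j,n]}\le\frac12\Lambda^2\sqrt{m_j}$ for all $j\le J$. Then no truncation occurs, and
$$\Big|F(f)-\sum_{j\le J}G_j(f)\Big|\lesssim1.\tag{5}$$
This condition holds outside a negligible event for $X$. It also does for $Y$ conditioned on $B_n=y$, provided $|y|\le\Lambda\sqrt n$.

**Lemma 3.** For every test functional $F$ and every $y\in\mathbb Z$,
$$\big|E[F(X);V_n=y]-\gamma_n(y)E[F(Y)\mid B_n=y]\big|\lesssim n^{-1/2}.$$

*Proof.* If $|y|>\Lambda\sqrt n$, both terms are negligible. Otherwise, by (5) and $J\lesssim1$, it suffices to treat a single $G_j$. Write $t=t_j$ and $m=m_j$. By the Markov property we must compare
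$$E[G_j(X)g_m(y-V_t)]\quad\text{and}\quad E[G_j(Y)\gamma_m(y-B_t)].$$
Under the coupling (3), $\|X-Y\|\le\Lambda^2$ outside a negligible event. The integrands then differ by $\lesssim m^{-1/2}$, by (4) and the bounds $\gamma_m\le Cm^{-1/2}$ and $|\gamma_m'|\le C/m$.

Both integrands are negligible unless $|y-V_t|\le\Lambda\sqrt m$. This event has probability $\lesssim\sqrt{m/n}$: the bound is trivial for $j=0$, and otherwise $t\ge n/3$. ∎

Removing a bridge conditioning through its density on an initial segment is standard; see for example [DJ]. Doing so at every dyadic scale avoids losing a power of $n$.

## 3. Local estimates for the absolute area

**Lemma 4.** Let $z=u+i\theta$ with $0\le u\le1$ and $|\theta|\le\pi$. For all $m\ge1$ and $x,y\in\mathbb Z$,
$$|E_x[e^{-zK_m};V_m=y]|\le Cm^{-1/2}e^{-cm|z|^{2/3}}.$$
The same bound holds for $\gamma_m(y-x)E_x[e^{-zA_m}\mid B_m=y]$, for all real $x,y$ and all $\Re z\ge0$.

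*Proof.* First let $u=0$. We have
$$\sup\big\{|E_x[e^{-i\theta A_1}\mid B_1=y]|:\ x\in\mathbb R,\ |y-x|\le1,\ 1\le|\theta|\le2\big\}<1.\tag{6}$$
Indeed, the modulus is continuous in the parameters, including $\sigma$. It is less than one because the support of $A_1$ contains an interval. As $|x|\to\infty$ the bridge keeps its sign with probability tending to one, so the modulus tends uniformly to $e^{-\sigma^2\theta^2/24}$.

We claim that for $0<|\theta|\le\pi$ there is an integer $r\le C|\theta|^{-2/3}$ with
$$\sup_x\sum_y|E_x[e^{-i\theta K_r};V_r=y]|\le1-c.$$
For small $\theta$ take $r=\lceil|\theta|^{-2/3}\rceil$. Apply Lemma 3 to $\frac12\sqrt r\exp(-i\theta\int_0^r|x+f_1|)$. By (6) and Brownian scaling, each term with $|y-x|\le\sqrt r$ is at most $(1-c)g_r(y-x)$. These $y$ carry probability bounded below, which proves the claim for small $\theta$.

For $\theta$ bounded away from zero take $r=2$. The paths $(x,x,x)$ and $(x,x+1,x)$ have probabilities bounded below, and their values of $K_2$ differ by exactly one. The claim follows.

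Iterate the claim over the first $\lfloor m/2\rfloor$ steps, and bound the remaining factor by $\sup g_{\lceil m/2\rceil}\le Cm^{-1/2}$. This proves the case $u=0$. For Brownian motion, the same iteration works for every $\theta$, by (6) and scaling.

Now let $u>0$. The function $\sqrt m\,E_x[e^{-zK_m};V_m=y]$ is analytic and bounded by $C$ in the right half-plane. It is at most $Ce^{-cm|z|^{2/3}}$ on the boundary set $\{i\theta':|z|/4\le|\theta'|\le\pi\}$. This set has harmonic measure at least $c$ seen from $z$. To see this, use $|\theta'|\in[|\theta|-u,|\theta|]$ if $u\le|\theta|/4$, and $|\theta'|\in[|z|/4,|z|/2]$ otherwise. Subharmonicity of the logarithm of the modulus gives the bound. The Brownian case is the same, without the cutoff $\pi$. ∎

Let $q_m(x,y,k)=P_x(V_m=y,K_m=k)$. Let $p_m(x,y,a)$ be the continuous density of $(B_m,A_m)$ for $B$ started at $x$. Fourier inversion in the area variable shows that this density exists and that
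$$q_m,\ p_m\le Cm^{-2},\qquad|\partial_ap_m|\le Cm^{-7/2}.\tag{7}$$

**Lemma 5.** For $m\ge2$, integers $x,y,k$ and reals $x',a$,
$$|q_m(x,y,k)-p_m(x',y,a)|\le Cm^{-5/2}(\log m)^C\big(1+|x-x'|+|k-a|/m\big).$$

*Proof.* Compare the Fourier transforms of $q_m(x,y,m+\cdot)$ and $p_m(x,y,\cdot)$. By Lemma 3 they differ by at most $C(\log m)^C(m^{-1}+|\theta|\sqrt m)$.

Changing $x$ to $x'$ adds a linear function to the Brownian bridge. This changes the second transform by at most $C|x-x'|(m^{-1}+|\theta|\sqrt m)$.

Integrate these bounds over $|\theta|\le m^{-3/2}(\log m)^3$, and use Lemma 4 for larger $|\theta|$. Finally, move the area argument from $k-m$ to $a$ using (7). ∎

We record three consequences.

*Free blocks.* If an event $\mathcal E$ depends only on the increments outside a block of $m$ consecutive steps in $\{1,\dots,n\}$, then
$$P(\mathcal E\cap\mathcal V_n)\le Cm^{-2}P(\mathcal E).\tag{8}$$
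Indeed, given those increments, $\mathcal V_n$ prescribes the starting point, the endpoint and the area of the block.

*Tails of the width.* We have
$$P(\mathcal V_n)\le Cn^{-2}e^{-c\min(L^2/n^3,\,L/n)},\qquad P(\mathcal V_n)\le Ce^{-cn^3/L^2}.\tag{9}$$
For the first bound we may assume $n\le L/2$, by (7). On $\mathcal V_n$ some $|V_i|$ is at least $L/(2n)$, so the walk moves by at least $L/(4n)$ during one half of $[0,n]$. Apply (4) and (8) with the other half free. For the second bound we may assume $n\le L$. Use Markov's inequality and Lemma 4 with $z=c'(n/L)^3$, where $c'$ is small.

*Tails of $\tau$.* The Brownian part of Lemma 4, used in the same way, and the Gaussian tail of $\sup|\mathsf b|$ give
$$P(\tau>t)+P(\tau<1/t)\le Ce^{-ct^3}.\tag{10}$$

## 4. Comparison under an exact area constraint

**Proposition 6.** Let $k\in\mathbb Z$, and let $I\subset[k-n,k+n]$ be an interval of length $|I|\ge1$. For every test functional $F$,
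$$\Big|E[F(X);V_n=0,K_n=k]-\frac{\gamma_n(0)}{|I|}E[F(Y);A_n\in I\mid B_n=0]\Big|\lesssim n^{-2}.$$

*Proof.* Both measures have mass at most $Cn^{-2}$, by (7). By (5) and the Markov property, it is enough to prove, for each $j\le J$ and $a\in I$, that
$$\Big|E[G_j(X)\,q_{m_j}(V_{t_j},0,k-K_{t_j})]-E[G_j(Y)\,p_{m_j}(B_{t_j},0,a-A_{t_j})]\Big|\lesssim n^{-2}.\tag{11}$$
The coupling (3) alone leaves an area error of order $n$, up to logarithms. Lemma 5 requires an error of order $m_j$. We therefore correct the area as we go.

**Step 1: the corrected path.** Couple the increments of $X$ and $Y$ by (3), independently on the blocks $[t_i,t_{i+1}]$, $i<J$. On a block starting at an odd time, change the sign of both second coordinates. Outside a negligible event, the coupling error on every block is at most $\Lambda^2$.

Let $\mathcal F_t$ be generated by $Y$ up to time $t$ and by $X$ on the blocks completed by time $t$. Since the blocks are independent, $Y$ is a Brownian motion in this filtration.

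We construct an adapted, continuous, piecewise linear process $h$ with $h(0)=0$. Put
$$\tilde B=B+h,\qquad\tilde A_t=\int_0^t|\tilde B|,\qquad\Delta_i=(a-\tilde A_{t_i})-(k-K_{t_i}).$$
The aim is that, outside a negligible event, for all $i\le J$,
$$|V_{t_i}-\tilde B_{t_i}|\le\Lambda^2,\qquad|\Delta_i|\le2m_i\Lambda^2.\tag{12}$$
This holds for $i=0$. If it fails at some $t_i$, keep $h$ constant from then on.

Suppose (12) holds at $t_i$. Let $r=t_{i+1}-t_i$, so that $m_i/3\le r\le m_{i+1}$. On this block write
$$B^\circ_t=V_{t_i}+B_t-B_{t_i},\qquad\tilde B=B^\circ+\rho .$$
Thus $h'=\rho'$. Define $\rho$ as follows.

1. During the first third of the block, bring $\rho$ linearly to zero. Let $\Delta'$ be $\Delta_i$ minus the integral of $|\tilde B|-|B^\circ|$ over this third. Then $|\Delta'|\le7r\Lambda^2$.
2. Let $T$ be the first time in the middle third at which $|B^\circ|\ge\sqrt r/\Lambda$. If it exists, let $\rho$ on $[T,T+r\Lambda^{-4}]$ be the symmetric tent function with integral $\Delta'\operatorname{sign}(B^\circ_T)$.
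3. Set $\rho=0$ on the rest of the block.

The tent has height at most $14\Lambda^6=o(\sqrt r/\Lambda)$. The probability that $T$ does not exist is negligible, by the Brownian small-ball bound. So is the probability that $B^\circ$ moves by $\sqrt r/(2\Lambda)$ during the tent. Outside these events, $B^\circ$ and $\tilde B$ keep the same sign during the tent, and hence
$$\int_{t_i}^{t_{i+1}}|\tilde B|=\int_{t_i}^{t_{i+1}}|B^\circ|+\Delta_i .$$
It follows that
$$\tilde B_{t_{i+1}}=B^\circ_{t_{i+1}},\qquad\Delta_{i+1}=r+\int_{t_i}^{t_{i+1}}(|V|-|B^\circ|).$$
This gives (12) at $t_{i+1}$. With $\tilde Y=(\tilde B,D)$, we also have $\|X-\tilde Y\|_{[0,t_J]}\lesssim1$ outside a negligible event.

**Step 2: the cost of the correction.** On each block, $\int h'^2\le C\Lambda^{16}/r$ deterministically. Hence
$$\int_0^{t_j}h'^2\le C\Lambda^{16}/m_j\le C\Lambda^{-4}.$$
Let
$$\mathcal L=\exp\Big(-\sigma^{-2}\int_0^{t_j}h'\,dB-\tfrac12\sigma^{-2}\int_0^{t_j}h'^2\Big).$$
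Then $E\mathcal L^2\le C$. By the exponential martingale inequality, $|\int_0^{t_j}h'\,dB|\le\Lambda^9m_j^{-1/2}$ outside a negligible event. In that case $|\mathcal L-1|\lesssim m_j^{-1/2}$.

By Girsanov's theorem, the second expectation in (11) equals
$$E\big[\mathcal L\,G_j(\tilde Y)\,p_{m_j}(\tilde B_{t_j},0,a-\tilde A_{t_j})\big].$$

**Step 3: comparison.** Write $m=m_j$ and work outside the negligible events above. The last integrand differs from the first integrand in (11) in three ways.

- Replacing $G_j(X)$ by $G_j(\tilde Y)$ costs $\lesssim m^{-2}$, by (7).
- Replacing $q_m$ by $p_m$ costs $\lesssim m^{1/2}m^{-5/2}$, by Lemma 5 and (12).
- Inserting $\mathcal L$ costs $\lesssim m^{1/2}m^{-2}m^{-1/2}$.

So the integrands differ by $\lesssim m^{-2}$. Moreover, both are negligible unless
$$|V_{t_j}|\le\Lambda\sqrt m,\qquad|k-K_{t_j}|\le3\Lambda m^{3/2}.$$
For $q_m$ this follows from (4). For $p_m$, Gaussian tails and (12) show that its integral over a unit interval of areas, starting at the given area, is negligible. Since $p_m$ is nonnegative and Lipschitz in the area by (7), its value is negligible too.

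The displayed event has probability $\lesssim m^2/n^2$. This is trivial for $j=0$, and otherwise follows from $q_{t_j}\le Cn^{-2}$. This proves (11). ∎

## 5. Proof of Theorem 1 and Theorem 2(a)

**Upper bound.** Let $\Psi$ be 1-Lipschitz for $d_H$, with $\Psi(\{0\})=0$. By (1), we must estimate
$$\Sigma(\Psi)=\sigma^2w\sum_ne^{-\delta n}E\big[\Psi(S[w,L/w]);\mathcal V_n\big].$$
By (9), for a large absolute constant $C_0$ and $L\ge L_R$, we make an error $O(L^{-1})$ by restricting the sum to
$$w/\log L\le n\le C_0w(\log L)^{1/3}.\tag{13}$$

In this range, $F(f)=(L/w)\Psi(\mathcal R(f)[w,L/w])$ is a test functional. Replacing $S$ by $\mathcal R(X)$ changes $\Psi$ by $O(L^{-1/3})$. We apply Proposition 6 with $k=L$ and
$$I_n=\big(L(n/(n+1))^{3/2},\,L\big].$$
Its length is $|I_n|=\frac{3L}{2n}(1+O(1/n))$, which lies between $1$ and $n$.

Given $B_n=0$, realise $Y_t$ as $\sigma\sqrt n\,(\mathsf b,\mathsf d)_{t/n}$. Then $A_n=L(n/(w\tau))^{3/2}$, so
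$$A_n\in I_n\iff\lfloor w\tau\rfloor=n.$$
Since $L/w=\sigma\sqrt w$, Proposition 6 gives
$$E\big[\Psi(S[w,L/w]);\mathcal V_n\big]=\frac{\gamma_n(0)}{|I_n|}E\Big[\Psi\big(\mathcal R(\mathsf b,\mathsf d)[w/n,\sqrt{w/n}]\big);\lfloor w\tau\rfloor=n\Big]+O\Big(\frac{(\log L)^C}{n^2L^{1/3}}\Big).$$
On $\{\lfloor w\tau\rfloor=n\}$ we have
$$\frac nw=\tau\big(1+O(1/n)\big),\qquad\delta n=\lambda\tau+O(R/w),\qquad\sigma^2w\frac{\gamma_n(0)}{|I_n|}=\frac{2\sqrt\tau}{3\sqrt{2\pi}}\big(1+O(1/n)\big).$$

Now sum over (13). In that range $w\sum n^{-2}\le C\log L$ and $e^{-\delta n}\le\exp(C_0\max(-\lambda,0)(\log L)^{1/3})$. By (10), the values of $\tau$ not covered by (13) contribute $O(L^{-1})$. Hence
$$\Sigma(\Psi)=\frac2{3\sqrt{2\pi}}E\big[\sqrt\tau e^{-\lambda\tau}\Psi(\mathcal S)\big]+O_R(\varepsilon_L).$$

The same computation with $F\equiv\sqrt n$ gives
$$\sigma^2we^{-\beta L}Z_{L,\beta}=\Sigma(1)=\Phi(\lambda)+O_R(\varepsilon_L).$$
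Divide the two estimates and take the supremum over $\Psi$. Increasing $C$ by one and enlarging $L_R$ absorbs the constants that depend on $R$.

**Lower bound.** Let $\operatorname{top}(\cdot)$ be the largest ordinate of a compact set, and put $\eta=w/L\asymp L^{-1/3}$. The function
$$\Psi=\operatorname{dist}\big(\operatorname{top},\,\eta(\mathbb Z+\tfrac12)\big)$$
is 1-Lipschitz and vanishes on $S[w,L/w]$.

Write $\mathsf d_t=\xi t+\mathsf d^\circ_t$, where $\xi=\mathsf d_1$ is Gaussian and independent of $(\mathsf b,\mathsf d^\circ)$. Then
$$\operatorname{top}(\mathcal S)=\sqrt\tau\max_{t\le1}\big(\xi t+\mathsf d_t^\circ+|\mathsf b_t|/2\big).$$
This is convex in $\xi$, with slope tending to $\sqrt\tau$ as $\xi\to\infty$. It is therefore bi-Lipschitz in $\xi$ on a half-line.

It follows that the laws of $\operatorname{top}$ under $\mathbb Q_\lambda$, $|\lambda|\le R$, all dominate one nonzero absolutely continuous measure. As $\eta\to0$, the integral of $\eta^{-1}\operatorname{dist}(\cdot,\eta(\mathbb Z+\frac12))$ against that measure tends to a quarter of its mass. Thus $\mathbb Q_\lambda(\Psi)\ge c_R\eta$, which proves Theorem 1.

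Theorem 2(a) follows because $\lambda\mapsto\mathbb Q_\lambda$ is continuous. ∎

## 6. The collapsed side: proof of Theorem 2(b)

Put $s=(\lambda/18)^{3/4}$, $H=L/n_+$ and $\varphi(x)=6x(1-x)$. Then
$$s\to\infty,\qquad\delta n_+=18s,\qquad H^2=\sigma^2sn_+.$$
Since $\delta\to0$, we also have $s+\log n_+\ll H\ll n_+$.

We prove large deviation estimates at speed $s$. Because $s$ may diverge arbitrarily slowly, the upper and lower bounds must have the same polynomial prefactor.

**Step 1: the total weight.** We show that
$$\sum_ne^{-\delta n}P(\mathcal V_n)\ge n_+^{-1}e^{-(24+o(1))s}.\tag{14}$$
We use a time-dependent exponential tilt, as [CNP] does at fixed $\beta$.

Fix a small $\epsilon>0$. Let $\varphi_\epsilon$ be $\min(\varphi,\varphi(\frac12-\epsilon))$, normalised to have integral one. For $|n/n_+-1|\le\epsilon$, let $v_i$ be proportional to $\varphi_\epsilon(i/n)$, with $\sum_{i=1}^n(1+v_i)=L$. The proportionality factor is asymptotic to $L/n$. The sequence $v$ is constant on a central block of $m\sim2\epsilon n$ steps.

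The increments outside this block determine two outer paths, one run forwards from $V_0=0$ and one run backwards from $V_n=0$. Let $\mathcal E$ be the event that both stay within $C_1\sqrt n$ of $v$.

Tilt each outer increment exponentially so that it has mean $v_i-v_{i-1}=o(1)$. For large $C_1$, Kolmogorov's inequality gives $\mathcal E$ tilted probability at least $3/4$. Under the tilt, the log-likelihood ratio has variance $O(s)$ and mean
$$(1+o(1))\sum_i\frac{(v_i-v_{i-1})^2}{2\sigma^2}=(1+o(1))\,\frac s2\Big(\frac{n_+}n\Big)^3\int_0^1\varphi_\epsilon'^2 .$$
Since $\int\varphi'^2=12$, Chebyshev's inequality gives $P(\mathcal E)\ge e^{-(6+C\epsilon)s}$ for large $L$.

Given outer increments in $\mathcal E$, the event $\mathcal V_n$ has conditional probability $q_m(x,y,k)$, where
$$x/\sqrt m\to\infty,\qquad|y-x|\le C_\epsilon\sqrt m,\qquad|k-mx|\le C_\epsilon m^{3/2}.$$
Fourier inversion, dominated by Lemma 4, shows that
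$$p_1(x',y',a)-\gamma_1(y'-x')\,\gamma_{1/12}\big(a-\tfrac{x'+y'}2\big)\to0$$
as $x'\to\infty$, uniformly in $a$ and in bounded $y'-x'$. The second term is the corresponding density for the signed area. Lemma 5 and scaling now give $q_m(x,y,k)\ge c_\epsilon n_+^{-2}$.

Summing over $n$ and letting $\epsilon\to0$ proves (14).

**Step 2: extreme widths.** Write $t=n/n_+$. By (7), the terms with $t\ge2$ have total weight at most $Cn_+^{-1}e^{-36s}$. By (9), for $t\le1$,
$$P(\mathcal V_n)\le Cn_+^{-2}t^{-2}e^{-cs/t}.$$
So for a small constant $t_*>0$, the terms with $t\le t_*$ have total weight at most $Cn_+^{-1}e^{-25s}$. By (14), both ranges can be discarded.

**Step 3: the variational problem.** For $t\in[t_*,2]$ and paths $f$ on $[0,1]$ with $f(0)=0$, put
$$\mathcal I(t,f)=18t+\frac1{2t}\int_0^1(f_1'^2+4f_2'^2),\qquad\operatorname{dev}(t,f)=|t-1|+\big\|(|f_1|-\varphi,\,f_2)\big\|.$$
Here $\mathcal I=\infty$ unless $f$ is absolutely continuous.

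If $f_1(1)=0$ and $t\int|f_1|=1$, then
$$\frac1t=\int_0^1(\tfrac12-x)\,|f_1|'(x)\,dx\le12^{-1/2}\|f_1'\|_2.$$
Hence $\mathcal I\ge18t+6t^{-3}\ge24$, and $\mathcal I=24$ forces $\operatorname{dev}=0$.

Fix $\epsilon>0$. The level sets of $\mathcal I$ are compact. So there are $\eta\in(0,\epsilon)$ and $c_0\in(0,1)$ such that $\mathcal I\ge24+2c_0$ on the closed set
$$\mathcal C=\Big\{(t,f):\ \operatorname{dev}\ge\epsilon,\ \ |f_1(1)|\le\eta,\ \ \Big|t\int|f_1|-1\Big|\le3\eta\Big\}.$$

Schilder's theorem [DZ, Theorem 5.2.3] states that $s^{-1/2}$ times a standard Brownian motion satisfies a large deviation principle in the uniform norm, with speed $s$ and rate $\frac12\int|f'|^2$. The path $Y(n\,\cdot)/H$ has the law of $\sqrt{t/s}\,(W,W'/2)$, where $W,W'$ are independent standard Brownian motions. Therefore, for large $L$,
$$e^{-18ts}P\big((t,Y(n\,\cdot)/H)\in\mathcal C\big)\le e^{-(24+c_0)s}.\tag{15}$$
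This is uniform in $t\in[t_*,2]$, as one sees by passing to subsequences along which $t$ converges.

**Step 4: the local upper bound.** Call a lattice path *bad* if it lies in $\mathcal V_n$ and $\operatorname{dev}(t,X(n\,\cdot)/H)\ge2\epsilon$. On $\mathcal V_n$ the rescaled path satisfies $t\int|f_1|=1-n/L=1-o(1)$. So if $Y$ is within $\eta H$ of a bad path, the event in (15) occurs.

Consider the last two blocks of $m=\lfloor\vartheta n\rfloor$ steps. By (4), we can choose the constant $\vartheta>0$ so small that $X$ moves by more than $\eta H/8$ on a given such block with probability at most $Ce^{-30s}$. By (8), with the other block free, these paths contribute at most $Cm^{-2}e^{-30s}$ to $P(\text{bad})$.

For every other bad path, the stopped path $X'=X(\cdot\wedge(n-2m))$ lies within $\eta H/4$ of a bad path. Call this last event $\mathcal E'$. It depends only on the first $n-2m$ increments.

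By (3) and (4), $P(\|X'-Y\|>3\eta H/4)\le Ce^{-30s}$. Together with (15), this gives $e^{-18ts}P(\mathcal E')\le Ce^{-(24+c_0)s}$. Since $\delta n=18ts$, another application of (8) yields
$$e^{-\delta n}P(\text{bad})\le C_\epsilon\, n_+^{-2}e^{-(24+c_0)s}.$$

Sum over $n\le2n_+$ and compare with (14). We conclude that $\operatorname{dev}\to0$ in probability under the polymer measure. Hence $S[n_+,H]\to\mathcal R(\varphi,0)$, which is the stated lens. ∎

## 7. The extended side: proof of Theorem 2(c)

We coarse-grain at scale $1/|\delta|$, as in the free energy computation of [CNP], where the constant $\nu$ also appears. We then apply the Nagaev–Guivarc'h spectral method, uniformly in $L$.

Let $m$ be an even integer nearest to $\nu/|\delta|$. In this section put $\varkappa=\sigma m^{3/2}$ and $s=L/\varkappa=(w/m)^{3/2}$. Then $m\to\infty$, $s\to\infty$ and $\delta m\to-\nu$.

**Step 1: block operators.** For $m\le r\le2m$, and a functional $\phi$ of a block of $r$ steps with $M$ restarted at zero, define
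$$T_r[\zeta,\phi](x,y)=E_x\big[e^{-\zeta K_r/\varkappa}\phi;\,V_r=y\big].$$
We identify this matrix with the operator on $L^2(\mathbb R)$ whose kernel is
$$(\bar x,\bar y)\mapsto\sigma\sqrt m\;T_r[\zeta,\phi]\big(\lfloor\sigma\sqrt m\,\bar x\rfloor,\lfloor\sigma\sqrt m\,\bar y\rfloor\big).$$
This identification respects products. Write
$$T(\zeta,\omega)=T_m\big[\zeta,e^{\omega M_m/(\sigma\sqrt m)}\big],\qquad\Omega=\frac{\|X\|_{[0,r]}}{\sigma\sqrt m},\qquad\Omega'=\frac{\|X-X_0\|_{[0,r]}}{\sigma\sqrt m}.$$

For each fixed $a$ and large $L$, we have $E_x[e^{a\Omega'};V_r=y]\le C_am^{-1/2}$. To see this, bound $e^{a\Omega'}$ by $e^{2a\Omega_1'}+e^{2a\Omega'_2}$, where $\Omega'_1,\Omega'_2$ refer to the two halves of the block. Then use the tail bound in (4) on one half and the local bound on the other.

In rescaled coordinates,
$$K_r/\varkappa\ge|\bar x|-\Omega',\qquad\Omega\le|\bar x|+\Omega',\qquad|\bar y|\le|\bar x|+\Omega'.$$
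Consequently, if $\Re\zeta\ge\frac12$ and $|\phi|\le e^{\Omega/4}$,
$$\big|\text{kernel of }T_r[\zeta,\phi]\big|\le Ce^{-(|\bar x|+|\bar y|)/8}.\tag{16}$$

Let $e^{-t\mathcal H_\zeta}$ denote the Feynman–Kac kernel of $\mathcal H_\zeta=-\frac12\partial_x^2+\zeta|x|$. By Lemma 3, the kernels converge:
$$T(\zeta,\omega)\to e^{\omega^2/8}e^{-\mathcal H_\zeta},\qquad T_r[\zeta,1]\to e^{-t\mathcal H_\zeta}\quad\text{if }r/m\to t.$$
The convergence is locally uniform in all variables. The exponential moment bound above justifies truncating $M$ before applying Lemma 3. By (16), for $\Re\zeta\ge\frac12$ and $|\omega|\le\frac14$, the convergence also holds in Hilbert–Schmidt norm, and the row and column at zero converge in $L^2$.

**Step 2: the leading eigenvalue.** For $\zeta>0$, the operator $\mathcal H_\zeta$ has discrete spectrum and a simple lowest eigenvalue $\nu\zeta^{2/3}$. At $\zeta=1$, its normalised ground state is $\chi\propto\mathrm{Ai}(2^{1/3}(|x|-\nu))$, which is positive.

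Apply analytic perturbation theory for a simple isolated eigenvalue [K, Chapter VII], using Riesz projections on fixed contours. On a fixed complex neighbourhood of $(1,0)$, uniformly for large $L$,
$$T(\zeta,\omega)^j=e^{j\psi(\zeta,\omega)}\big(\Pi(\zeta,\omega)+O(e^{-cj})\big).\tag{17}$$
Here $\psi$ is analytic and converges, with its derivatives, to $-\nu\zeta^{2/3}+\omega^2/8$. The rank-one projections $\Pi$ are bounded, and tend to $\chi\otimes\chi$ as $L\to\infty$ and $(\zeta,\omega)\to(1,0)$.

The function $\psi$ is real for real arguments. It is even in $\omega$, because the reflection $x\mapsto-x$ conjugates $T(\zeta,\omega)$ to $T(\zeta,-\omega)$.

Choose real $\zeta_L\to1$ with $\psi(\zeta_L,0)=\delta m$. Then
$$\mu:=-\partial_\zeta\psi(\zeta_L,0)\to2\nu/3,\qquad\partial_\zeta^2\psi(\zeta_L,0)\to v:=2\nu/9.$$

For real $\zeta$ near $1$ and $|\theta|\le\pi\varkappa$, we claim that
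$$\|T(\zeta+i\theta,0)^j\|\le C\exp\big(j\psi(\zeta,0)-cj\min(\theta^2,|\theta|^{2/3})\big).\tag{18}$$
There are three ranges of $\theta$.

- For small $|\theta|$, use (17) and $v>0$.
- For large $|\theta|$, take the geometric mean of (16) and the bound of Lemma 4. This bounds the Hilbert–Schmidt norm of $T(\zeta+i\theta,0)$ by $Ce^{-c|\theta|^{2/3}}$.
- In the remaining compact range, the kernel of $e^{-\mathcal H_{1+i\theta}}$ is everywhere strictly smaller in modulus than that of $e^{-\mathcal H_1}$, as in the proof of (6). A compact operator attains its norm, so $\|e^{-\mathcal H_{1+i\theta}}\|<e^{-\nu}$. Continuity and norm convergence give (18).

For small real $\omega$ and any $\theta$, domination by the kernel at $\theta=0$, together with the evenness of $\psi$, also gives
$$\|T(\zeta_L+i\theta,\omega)^j\|\le Ce^{j\delta m+Cj\omega^2}.\tag{19}$$

**Step 3: inversion.** Cut $[0,n]$ into $k=\lfloor n/m\rfloor$ blocks. All have length $m$ except the last, whose length is $r\in[m,2m)$. Each block starts at an even time, so the signs in (2) are the same in every block.

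For a product $\phi=\phi_1\cdots\phi_k$ of block functionals, set
$$\mathcal W_n[\phi]=\sigma^2m^2e^{-\delta n-\zeta_Ls}E[\phi;\mathcal V_n].$$
By (1), the polymer probability of having $n$ columns is proportional to $\mathcal W_n[1]$. The conditional expectation of $\phi$ given $n$ is $\mathcal W_n[\phi]/\mathcal W_n[1]$. For real $\zeta$ near $1$, Fourier inversion gives
$$\mathcal W_n[\phi]=\frac{e^{-\delta n}}{2\pi}\int_{|\theta|\le\pi\varkappa}e^{(\zeta-\zeta_L+i\theta)s}\big(T_m[\zeta+i\theta,\phi_1]\cdots T_r[\zeta+i\theta,\phi_k]\big)(0,0)\,d\theta,\tag{20}$$
where $(0,0)$ refers to the rescaled kernel. We treat the first and last factors as vectors in $L^2$, bounded by (16).

Take $\zeta=\zeta_L\pm k^{-1/2}$ and use (18). For $k$ at least a constant $k_0$, we get
$$\mathcal W_n[1]\le Ck^{-1/2}e^{-|s-\mu k|/\sqrt k}.$$
By (9), $\sum_nP(\mathcal V_n)\le C/w$. So the terms with $k<k_0$ sum to at most $Cm^2e^{-s/2}/w=o(m)$. Each $k$ corresponds to $m$ values of $n$, and thus for fixed $A$,
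$$\sum_{n:\,|s-\mu k|>A\sqrt s}\mathcal W_n[1]\le m\big(Ce^{-cA}+o(1)\big).\tag{21}$$

**Step 4: the width and the finite-dimensional laws.** Now suppose $|s-\mu k|\le A\sqrt s$. Fix $0<x_0<\dots<x_d<1$ and real numbers $\omega_1,\dots,\omega_d$. Put $k_i=\lfloor kx_i\rfloor$ and
$$\phi=\exp\Big(\sum_{i=1}^d\omega_i\frac{M_{mk_i}-M_{mk_{i-1}}}{\sigma\sqrt{km}}\Big).$$
In (20) take $\zeta=\zeta_L$ and $\theta=\vartheta/\sqrt k$. Since $\psi$ is even in $\omega$,
$$\psi\Big(\zeta_L+\frac{i\vartheta}{\sqrt k},\frac\omega{\sqrt k}\Big)=\delta m-\frac{i\mu\vartheta}{\sqrt k}+\frac{-v\vartheta^2/2+\omega^2/8+o(1)}k .$$

Apply (17) to each run of identical interior blocks. The two end blocks, with their share of $e^{-\delta n}$, contribute $\chi(0)^2+o(1)$. Dominated convergence applies, by (18) for the initial unweighted run and (19) for the other runs. Uniformly in this range of $n$, we obtain
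$$\sqrt k\,\mathcal W_n[\phi]=\frac{\chi(0)^2}{\sqrt{2\pi v}}\exp\Big(-\frac{(s-\mu k)^2}{2vk}+\frac18\sum_i\omega_i^2(x_i-x_{i-1})\Big)+o(1).\tag{22}$$

Taking $\phi=1$ gives $\sum_n\mathcal W_n[1]\ge cm$. By (21), the variable $(s-\mu k)/\sqrt s$ is therefore tight under the polymer measure. Since $ms/\mu\sim n_-$, we get $n/n_-\to1$ in probability.

By convergence of Laplace transforms, (22) also identifies the increments. Given any $n$ in this range, the increments of $x\mapsto M_{m\lfloor kx\rfloor}/(\sigma\sqrt{km})$ on $(0,1)$ converge jointly to those of $\mathsf d$.

**Step 5: tightness.** In the same range of $n$, (22) gives $\mathcal W_n[1]\ge c_Ak^{-1/2}$.

Put the weight $\omega=\pm\omega_0/\sqrt j$ on $j\le k/2$ consecutive blocks among the first $k-1$, where $\omega_0$ is a small constant. An unweighted interior run of at least $k/4-2$ blocks remains. By (18)–(20), $\mathcal W_n[\phi]\le Ck^{-1/2}$. Hence
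$$E\big[|M_{(i+j)m}-M_{im}|^4\,\big|\,\mathcal V_n\big]\le C_A(jm)^2.$$
Kolmogorov's criterion gives tightness of the rescaled centre line, interpolated linearly between multiples of $m$. It starts at zero, so Step 4 identifies its limit as $\mathsf d$.

Finally, put the weight $e^{\Omega/4}$ on any one block. By (16), (18) and (20), its conditional expectation is at most $C_A$. So the maximum of $\Omega$ over all blocks is $O(\log k)$ in probability. Both $\max|V|$ and the oscillations of $M$ within blocks are therefore $o(\sqrt{km})$ in probability.

It follows that $X(n\,\cdot)/(\sigma\sqrt n)\to(0,\mathsf d)$ in law for the uniform norm. Since $n/n_-\to1$, we conclude that $S[n_-,\sigma\sqrt{n_-}]\to\mathcal R(0,\mathsf d)$, which is the graph of $\mathsf d$. ∎
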